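\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\up}[1]{\langle #1\rangle}

\begin{document}

\title{A one-step proof of the Kahn--Kalai conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proof of the Kahn--Kalai conjecture by Park and Pham, and its later simplifications, expose a random set in logarithmically many rounds. We give a proof with no rounds and no induction. Each element receives one random weight, and the theorem follows from a single resampling argument about the lightest member of the family. With other weights, the same argument gives the asymptotic constant $3.996$ and the $\epsilon$-version of the theorem.
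\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a ground set with $N$ elements, $F$ is a nonempty family of nonempty subsets of $X$, and $\log$ has base $2$. We write $\mu_p$ for the law of the random subset of $X$ that keeps each element independently with probability $p$, and put $\mu_p=\mu_1$ when $p>1$. The sets that contain a member of $F$ form the increasing family $\up F$. The \emph{threshold} $p_c(F)$ is the value of $p$ at which $\mu_p(\up F)=1/2$.

A family $G$ \emph{covers} $F$ if each member of $F$ contains a member of $G$. Define the \emph{cost} of $F$ by
\[
f_p(F):=\min\Big\{\sum_{T\in G}p^{|T|}: G\text{ covers }F\Big\}.
\]
The \emph{expectation threshold} $q(F)$ is the value of $p$ at which $f_p(F)=1/2$. The union bound gives $q(F)\le p_c(F)$. We call $F$ \emph{$l$-bounded} if none of its members has more than $l$ elements. Replacing a family by its minimal members changes neither $p_c$ nor $q$, so for an increasing family only the sizes of the minimal members matter.

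\emph{Example.} Split $X$ into $l$ blocks of size $n$, and let $F$ consist of the sets with exactly one element in each block. The singletons of one block cover $F$, so $q(F)\ge 1/(2n)$. A uniformly random member of $F$ contains a given set $T$ with probability at most $n^{-|T|}$, so $q(F)\le 1/n$. On the other hand, $\mu_p(\up F)=(1-(1-p)^n)^l$. Hence $p_c(F)$ is about $(\ln l)/n$ when $l$ is large and $n\gg\log l$.

Kahn and Kalai \cite{KK} conjectured that the gap between the two thresholds is never more than logarithmic. Frankston, Kahn, Narayanan and Park \cite{FKNP} proved a fractional version, building on the sunflower bound of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. The full conjecture is now the following theorem.

\begin{theorem}[Park--Pham \cite{PP}]\label{thm:KK}
For some absolute constant $K$, every $l$-bounded family $F$ satisfies $p_c(F)\le Kq(F)\log(l+1)$.
\end{theorem}

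Shorter proofs were given by Bell \cite{Bell}, by Tran and Vu \cite{TV}, and by Park and Vondr\'ak \cite{PV}; see also the recent account in \cite[Section 3.1]{CC}. All of them follow the plan of \cite{PP}. The random set is exposed in $O(\log l)$ rounds. Each round replaces the current family by its minimal fragments, puts the large fragments into a cover, and passes the small ones to the next round. The losses are then summed over the rounds or absorbed into an induction. Pham \cite{Pham} treats the rounds jointly, through a much more involved argument, to prove a stronger theorem.

The proof in this note has no rounds, no auxiliary sequence of families, and no distinction between large and small fragments. We weight the elements at random and define the whole cover at once, as the minimal sets satisfying one inequality. If the elements of such a set $T$ are given suitable new weights, then $T$ lies among the $3|T|$ heaviest elements of the lightest member of $F$. This bounds the expected cost of the cover by a geometric series.

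Two ideas are taken from Park and Pham: the use of a random cover made of minimal sets, and the use of minimality to locate these sets inside a single member of $F$. As in \cite{PV}, we work directly with product measures. The lightest member under random weights was studied in \cite{FKNP}, as an application of the method of rounds. To our knowledge, using it to replace the rounds is new.

Section \ref{sec:main} contains the complete proof of Theorem \ref{thm:KK}, with $K=120$. Sections \ref{sec:K} and \ref{sec:eps} show that the method also recovers the refinements in \cite{TV}, namely a constant below $3.998$ as $l\to\infty$ and an arbitrarily small failure probability. We claim no novelty for the constant: \cite{PV} reports the value $\approx3.995$, due to Pham.

\section{The covering theorem}\label{sec:main}

We prove the following inequality between cost and failure probability.

\begin{theorem}[Covering theorem]\label{thm:cover}
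Let $F$ be $l$-bounded, let $p>0$ and $L>8$, and put $\rho=3Lp\log(l+1)$. Then
\[
f_p(F)\,\big(1-\mu_\rho(\up F)\big)\le \frac{8}{L-8}.
\]
\end{theorem}

For $p=q(F)$ and $L=40$ this says that $\mu_\rho(\up F)\ge1/2$, which is Theorem \ref{thm:KK} with $K=120$.

Given positive weights $w(x)$, $x\in X$, write $w(A)=\sum_{x\in A}w(x)$ and let $R(w)$ be the lightest member of $F$. All ties are broken by fixed orderings of $F$ and $X$. A \emph{budget} is a sequence $b_0>b_1>\dots>b_l\ge0$ whose decrements $u_k:=b_{k-1}-b_k$ are nonincreasing. Call a set $T$ of size at most $l$ \emph{cheap} if
\[
w(S\setminus T)\le b_{|T|}\quad\text{for some }S\in F,
\]
and let $G(w)$ be the family of inclusion-minimal cheap sets.

Every member of $F$ is cheap, so $G(w)$ covers $F$. If $w(R(w))>b_0$, then the empty set is not cheap. For random weights it follows that
\begin{equation}\label{eq:cost}
f_p(F)\,\PP\big(w(R(w))>b_0\big)\le\sum_{k=1}^{l}p^k\sum_{|T|=k}\PP\big(T\in G(w)\big).
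\end{equation}

\begin{lemma}[Forcing lemma]\label{lem:force}
Let $T\in G(w)$ have size $k\ge1$. Suppose that the weights $w'$ agree with $w$ outside $T$ and are at most $u_k$ on $T$. Then $R=R(w')$ contains $T$, and $w'(R\setminus T)\le b_k$.
\end{lemma}

\begin{proof}
Since $T$ is cheap, some $S\in F$ has $w'(S)\le b_k+w'(T)$, and so $w'(R)\le b_k+w'(T)$. Put $j=|R\cap T|$ and subtract $w'(R\cap T)$ from both sides:
\[
w(R\setminus T)=w'(R\setminus T)\le b_k+w'(T\setminus R)\le b_k+(k-j)u_k\le b_j .
\]
Thus $R\cap T$ is cheap for $w$. By minimality $R\cap T=T$, so $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We may assume that $\rho\le1$. Put $B=(l+1)^3$ and use the budget
\[
b_k=\frac{B}{k+1},\qquad u_k=\frac{B}{k(k+1)}.
\]
Choose the weights independently, with $\log w(x)$ uniform on $[0,1/(Lp)]$. The set $\{x:w(x)\le B\}$ has law $\mu_\rho$, and if it contains no member of $F$ then $w(R(w))>B=b_0$. So it suffices to bound the right side of \eqref{eq:cost} by $8/(L-8)$.

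Let $H_k(w)$ consist of the $3k$ heaviest elements of $R(w)$, or of all its elements if there are fewer. Fix a set $T$ of size $k$, where $1\le k\le l$, and obtain $w'$ from $w$ by drawing fresh weights on $T$. Since $2\le u_k\le B$, the fresh weights all fall in $(u_k/2,u_k]$ with probability $(Lp)^k$, independently of $w$.

Suppose that this happens and that $T\in G(w)$. By Lemma \ref{lem:force}, $R(w')$ contains $T$, and its other elements have total weight at most $b_k=ku_k$. At most $2k$ of these are heavier than $u_k/2$, so $T\subseteq H_k(w')$. As $w'$ has the same law as $w$, we have shown that
\[
(Lp)^k\,\PP\big(T\in G(w)\big)\le\PP\big(T\subseteq H_k(w)\big).
\]
The set $H_k(w)$ has at most $8^k$ subsets, so the sum of the right side over all $T$ of size $k$ is at most $8^k$. Hence the right side of \eqref{eq:cost} is at most $\sum_{k\ge1}(8/L)^k=8/(L-8)$.
\end{proof}

\begin{remark}\label{rem:level}
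The covering theorem of \cite{TV} is stated for sets of a fixed size, and it follows from ours. Let $c_m$ be the proportion of $m$-subsets of $X$ that belong to $\up F$. This is nondecreasing in $m$, because adding a random new element to a uniform $m$-set gives a uniform $(m+1)$-set. A binomial variable with mean $\rho N$ is at most $\lceil\rho N\rceil$ with probability at least $1/2$ \cite{KB}. Therefore
\begin{equation}\label{eq:level}
1-c_m\le2\big(1-\mu_\rho(\up F)\big)\qquad\text{for all integers }m\text{ with }\rho N\le m\le N.
\end{equation}
Assume that $f_p(F)\ge\frac12-2^{-l-2}$, which is at least $\frac38$. Theorem \ref{thm:cover} with $L=264$ gives $c_m\ge\frac56>\frac23+2^{-l-2}$ whenever $m\ge792\,pN\log(l+1)$. Rounding costs only a change of constant, since the cover by singletons shows that $pN\ge f_p(F)\ge\frac38$.
\end{remark}

\section{A smaller constant}\label{sec:K}

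To improve $K$ we keep \eqref{eq:cost} and Lemma \ref{lem:force}, and change only the weights and the budget.

\begin{theorem}\label{thm:K}
There is an absolute constant $C$ such that every $l$-bounded family $F$ satisfies
\[
p_c(F)\le q(F)\,\big(3.996\log(l+1)+C\big).
\]
\end{theorem}

\begin{proof}
Put $\gamma=2.1$ and $\lambda=\gamma^\gamma/(\gamma-1)^{\gamma-1}=4.2768\ldots$, and let $L=4.277$. Then $L>\lambda$ and $L/\log\gamma<3.996$. With $z=1/(\gamma-1)$, the binomial theorem gives
\[
\binom{\lfloor\gamma k\rfloor}{k}\le(1+z)^{\gamma k}z^{-k}=\lambda^k .
\]
Write $j(k)=\lfloor\log_\gamma k\rfloor$, and fix $j_0\ge1$ such that $\sum_{k:\,j(k)\ge j_0}k(\lambda/L)^k\le1/8$. Let $a_i=L$ for $i\le-j_0$, and $a_i=43$ for $i>-j_0$. Since $\sum_{k\ge1}k\,10^{-k}<1/8$, the numbers $\alpha_k:=(\lambda/a_{-j(k)})^k$ satisfy
\begin{equation}\label{eq:alpha}
\sum_{k\ge1}k\alpha_k\le\frac14 .
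\end{equation}

Suppose that $f_p(F)\ge1/2$. For use in the next section we allow an integer parameter $s\ge0$; here only $s=0$ is needed. With $C=L+43j_0$, we have
\[
\rho_s:=p\sum_{i=-j(l)}^{s}a_i\le p\,\big(3.996\log(l+1)+43s+C\big).
\]
We may assume that $\rho_s\le1$. Put $D=l+1$. Independently for each $x$, let $w(x)=D^i$ with probability $a_ip$ for $-j(l)\le i\le s$, and let $w(x)=D^{s+1}$ otherwise. For integers $t$ define
\[
h_t:=\PP\big(w(R(w))\ge D^{t+1}\big).
\]
The set $\{x:w(x)\le D^s\}$ has law $\mu_{\rho_s}$, so $1-\mu_{\rho_s}(\up F)\le h_s$.

For $0\le t\le s$, use the budget given by $u_k=D^{t-j(k)}$ and $b_k=u_{k+1}+\dots+u_l$. Then $b_0<D^{t+1}$, so the left side of \eqref{eq:cost} is at least $h_t/2$. Let $n_k$ be the number of terms of $b_k$ that equal $u_k$. Their indices are below $\gamma k$, and the remaining terms add up to less than $u_k$. Thus
\[
k+n_k\le\gamma k\qquad\text{and}\qquad b_k<(n_k+1)u_k .
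\]

Fix $T$ of size $k$ and draw fresh weights on $T$, as before. They all equal $u_k$ with probability $(a_{t-j(k)}p)^k\ge(a_{-j(k)}p)^k$. If they do, and $T\in G(w)$, then Lemma \ref{lem:force} shows that $R(w')$ contains $T$ and at most $n_k$ other elements of weight at least $u_k$. So $T$ lies among the $\lfloor\gamma k\rfloor$ heaviest elements of $R(w')$. Moreover $w'(R(w'))\ge u_k$, an event of probability $h_{t-j(k)-1}$. Summing over $T$ gives
\[
(a_{-j(k)}p)^k\sum_{|T|=k}\PP\big(T\in G(w)\big)\le\lambda^k\,h_{t-j(k)-1},
\]
and \eqref{eq:cost} becomes
\begin{equation}\label{eq:rec}
h_t\le2\sum_{k=1}^{l}\alpha_k\,h_{t-j(k)-1}\qquad(0\le t\le s).
\end{equation}
In particular $h_0\le1/2$, by \eqref{eq:alpha}. Taking $s=0$ and $p=q(F)$ gives the theorem.
\end{proof}

\section{Arbitrarily small failure probability}\label{sec:eps}

Bell \cite{Bell} showed that a failure probability of $\epsilon$ costs only an additive term of order $q(F)\log(1/\epsilon)$. Tran and Vu \cite{TV} used his theorem as the base of their induction to combine this with their constant. Here the combined statement follows directly from \eqref{eq:rec}.

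\begin{theorem}\label{thm:eps}
Let $F$ be $l$-bounded with $f_p(F)\ge1/2$, and let $0<\epsilon<1$. Then $\mu_\rho(\up F)\ge1-\epsilon$ for
\[
\rho=p\,\big(3.996\log(l+1)+43\log(1/\epsilon)+C\big),
\]
where $C$ is the constant of Theorem \ref{thm:K}.
\end{theorem}

\begin{proof}
We may assume that $\rho\le1$. Take $s=\lfloor\log(1/\epsilon)\rfloor$ in the preceding proof, so that $\rho_s\le\rho$. We claim that $h_t\le2^{-t-1}$ for all $t\le s$. This is trivial for $t<0$. For $t\ge0$, induction on $t$ together with \eqref{eq:rec}, \eqref{eq:alpha} and $2^{j(k)}\le k$ gives
\[
h_t\le2\sum_{k=1}^{l}\alpha_k2^{j(k)-t}\le2^{1-t}\sum_{k\ge1}k\alpha_k\le2^{-t-1}.
\]
Hence $1-\mu_\rho(\up F)\le h_s\le2^{-s-1}\le\epsilon$.
\end{proof}

Applying Theorem \ref{thm:eps} with $\epsilon/2$ and using \eqref{eq:level}, we get $c_m\ge1-\epsilon$ whenever
\[
pN\big(3.996\log(l+1)+43\log(2/\epsilon)+C\big)\le m\le N .
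\]
For $\epsilon$ below an absolute constant, this implies the fixed-size bound of \cite{TV}, whose coefficients are $\approx3.998$ and $96$.

\end{document}
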